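\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ep}{\varepsilon}

\title{Prescribed Riemannian Symmetries without Dimension Bounds}
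\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Lie group $G$, not necessarily compact or connected, act freely and properly on a connected manifold $M$ of dimension at least two. We determine exactly when $G$ is the full isometry group of a Riemannian metric on $M$. There is an explicit list of exceptions, all with $\dim M/G\le 1$. In every other case such metrics are residual among the invariant ones, and open dense if $M/G$ is compact. This completes results of Chirvasitu, which require compactness and $\dim M/G\ge 2$. The main step is a classification of the connected Lie groups that carry a left-invariant metric with no isometries besides the left translations. All do apart from five families, whose compact members are the tori, $SU(2)$ and $SO(3)$.
\end{abstract}

\section{Introduction}

Once a group is known to be the full symmetry group of some geometric object, one can ask how small that object can be, and how typical it is. Here are three points of reference.
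\begin{enumerate}[(1)]\itemsep=0pt
\item Finite groups are automorphism groups of graphs \cite{Frucht}. Those that can be realized by one of their own Cayley graphs have been classified: the exceptions are two infinite families and finitely many further groups \cite{Godsil}.
\item Compact Lie groups are isometry groups of compact Riemannian manifolds \cite{BD,SZ}.
\item On a compact connected manifold of dimension $\ge 2$, an open dense set of metrics has trivial isometry group \cite{Ebin}.
\end{enumerate}
We are concerned with the following common refinement of these problems in the Riemannian setting.

\begin{Question}\label{qu:main}
Let a Lie group $G$ act freely and properly on a connected manifold $M$. When is $G$ the full isometry group of a metric on $M$, and are such metrics generic among the $G$-invariant ones?
\end{Question}

Properness is no restriction, since full isometry groups act properly. Chirvasitu \cite[Theorem~1.3]{C1} took up the question for compact $M$ and compact connected $G$, assuming $\dim M\ge\max(\dim G+3,\,2\dim G+1)$. The recent sequel \cite{C2} repairs a gap in that argument and improves the result as follows.

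\begin{Theorem}[{\cite[Theorem~0.1]{C2}}]\label{th:known}
If a compact Lie group $G$ acts freely on a compact connected manifold $M$ and $\dim M/G\ge 2$, then the metrics with isometry group $G$ are open dense among the $G$-invariant ones.
\end{Theorem}

The number $2$ cannot be lowered uniformly in $G$. It turns out, however, that the actions which fail below this threshold can be listed, even when $G$ and $M$ are not compact.

Write $G_0$ for the identity component of $G$, $\fg$ for its Lie algebra and $\fz$ for the center of $\fg$. For connected $G$ and a continuous homomorphism $\chi\colon G\to\R_{>0}$, put
\begin{align*}
\fg_\chi&=\{u\in\fg : \Ad(a)u=\chi(a)u\ \text{for all } a\in G\},\\
Z^1(G,\chi)&=\{f\in C^\infty(G): f(aa')=f(a)+\chi(a)f(a')\ \text{for all } a,a'\in G\}.
\end{align*}
For $\chi=1$ these are $\fz$ and $\operatorname{Hom}(G,\R)$.

\begin{Definition}\label{def:exc}
A non-trivial connected Lie group $G$ is \emph{exceptional} if at least one of the following holds.
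\begin{enumerate}[(E1)]\itemsep=0pt
\item $\fg$ is abelian or two-step nilpotent.
\item $\fg$ is $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\R)$.
\item $\fg=\R x_0\oplus\fn_1\oplus\fn_2$, where $\ad x_0$ is multiplication by $j$ on $\fn_j$ and $\dim\fn_2=1$.
\item $\fg$ has an abelian ideal $\fa$ of codimension one, and either $\fz=0$ or $\fa$ is the Lie algebra of the kernel of a continuous homomorphism $G\to\R$.
\item $\dim\fg_\chi+\dim Z^1(G,\chi)>\dim G$ for some $\chi$.
\end{enumerate}
A free proper action of a Lie group $G$ on a connected manifold $M$ of dimension $\ge2$ is \emph{exceptional} in the following three cases:
\begin{itemize}\itemsep=0pt
\item $\dim M/G=0$, so that $M\cong G$, and the group $G$ is exceptional;
\item $M/G_0\cong\R$ and $G_0$ is abelian;
\item $M/G_0\cong S^1$, so that $G/G_0$ is cyclic of some finite order $k$, the group $G_0$ is abelian, and $a^{2k}=e$ for every $a\in G$ whose class generates $G/G_0$.
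\end{itemize}
\end{Definition}

The solvable group underlying a complex hyperbolic space satisfies (E3), and $H\times\R^r$ satisfies (E5) when $r>\dim H$. The last alternative in (E4) is automatic for simply connected groups. The third kind of exceptional action occurs, for instance, with $G=O(2)$.

\begin{Theorem}\label{th:main}
Let a Lie group $G$ act properly on a connected manifold $M$ of dimension $\ge 2$.
\begin{enumerate}[$(a)$]\itemsep=0pt
\item The invariant metrics whose isometries preserve every $G$-orbit form a residual subset of the space $\cM_G(M)$ of invariant metrics.
\item Suppose that the action is free.
\begin{itemize}\itemsep=0pt
\item If it is exceptional, every invariant metric has an isometry outside $G$.
\item Otherwise the metrics with isometry group exactly $G$ form a residual subset of $\cM_G(M)$. This subset contains complete metrics, and it is open dense if $M/G$ is compact.
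\end{itemize}
\end{enumerate}
\end{Theorem}

Part $(b)$ answers Question~\ref{qu:main}. In the setting of \cite{C1,C2} it takes a short form.

\begin{Corollary}\label{cor:compact}
Let a compact Lie group $G$ with $k$ components act freely on a compact connected manifold $M$ of dimension $\ge 2$. The metrics with isometry group $G$ are open dense in $\cM_G(M)$, except in the following cases, where there are none:
\begin{itemize}\itemsep=0pt
\item $M\cong G$, and $G$ is a torus, $SU(2)$ or $SO(3)$;
\item $\dim M/G=1$, $G_0$ is a torus, and $a^{2k}=e$ whenever the class of $a$ generates $G/G_0$.
\end{itemize}
\end{Corollary}

\begin{Corollary}\label{cor:real}
Every Lie group $G$ is the isometry group of a complete connected Riemannian manifold of dimension $\dim G+2$. If $G$ is connected and non-trivial, the manifold $G\times S^1$ will do, and so will $G$ itself unless $G$ is exceptional.
\end{Corollary}

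Section~\ref{se:prel} fixes conventions and Section~\ref{se:vert} proves part $(a)$. Section~\ref{se:max} proves part $(b)$ for non-transitive actions. As in \cite{C1}, we first make the isometries preserve the orbits and then remove the isotropy.

Most of the work is in Section~\ref{se:left}, which treats left-invariant metrics and gives a Riemannian counterpart to the classification in (1). There the space of metrics is finite-dimensional, so local perturbations are not available. Moreover, isometries need not normalize $G$. That section ends with a comparison with earlier work. No result of \cite{C1,C2} is used in the proofs.

\section{Preliminaries}\label{se:prel}

Manifolds and Lie groups are second countable, manifolds have no boundary, and actions are smooth. The space $\cM_G(M)$ carries the topology of $C^\infty$ convergence on compact sets. It is a $G_\delta$ subset of a Fr\'echet space, so Baire's theorem holds in it and in its closed subsets. A proper action has a Hausdorff orbit space and admits invariant metrics and invariant partitions of unity \cite{Palais}.

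Following \cite{C1}, we call $g\in\cM_G(M)$ \emph{vertical} if its isometry group $\Isom(g)$ preserves each orbit. For a free action, $g$ is \emph{maximally rigid} if $\Isom(g)=G$. The corresponding sets of metrics are $\cM^v_G(M)$ and $\cM_G^{\max}(M)$. Composing isometries with elements of $G$ shows, for any $p\in M$, that
\begin{equation}\label{eq:char}
g\text{ is maximally rigid}\iff g\text{ is vertical and }\Isom(g)_p\text{ is trivial}.
\end{equation}

Isometries intertwine exponential maps. On a connected manifold this has two standard consequences.
\begin{enumerate}[(R1)]\itemsep=0pt
\item An isometry is determined by its value and its differential at one point.
\item Let $g_i\to g$, all these metrics being complete, and let $\phi_i\in\Isom(g_i)$. If points $p_i$ and their images $\phi_i(p_i)$ stay in a compact set, then a subsequence of $(\phi_i)$ converges, smoothly on compact sets, to an isometry of $g$.
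\end{enumerate}

The next notion lets us keep track of completeness.

\begin{Definition}
An open set $\mathcal U\subseteq\cM_G(M)$ is \emph{ample} if for each $g\in\cM_G(M)$ there are a compact set $C\subseteq M$ and metrics $g_i\in\mathcal U$ with $g_i\to g$ and $g_i=g$ outside $GC$.
\end{Definition}

\begin{Lemma}\label{le:ample}
Let $G$ act properly on $M$.
\begin{enumerate}[$(a)$]\itemsep=0pt
\item A countable intersection of ample sets is residual. If the action is free, it contains a complete metric.
\item Let $\Theta(g)$ be a real-analytic function of a finite jet of $g$ at a point $p$. If $\Theta(g')\ne0$ for some invariant metric $g'$ on an invariant neighborhood of $p$, then $\{\Theta\neq0\}$ is ample.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ Ample sets are open dense. For a free action we get a complete invariant metric $g_0$ by adding to any invariant metric the pullback of a complete metric on $M/G$. If $g\ge g_0$, a small enough invariant perturbation of $(1+\ep)g$ within a set $GC$ is still $\ge g_0$. Hence every ample set meets the closed set $\{g\ge g_0\}$ in a dense subset, and Baire's theorem applies there.

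$(b)$ Take an invariant cutoff function $\rho$, equal to $1$ near $p$, whose support is compact modulo $G$ and lies in the domain of $g'$. The function $\Theta(g+\ep\rho(g'-g))$ is analytic in $\ep\in[0,1]$ and non-zero at $1$. It is therefore non-zero for all small $\ep>0$.
\end{proof}

\section{Vertical metrics}\label{se:vert}

Generic verticality is proved in \cite[Theorem~3.2]{C1} and \cite[Theorem~0.3]{C2} for principal actions of compact groups on compact manifolds. The latter result assumes $\dim M/G\ge2$ and also gives openness. Residuality needs none of these hypotheses.

\begin{Theorem}\label{th:vert}
If $G$ acts properly on a connected manifold $M$ of dimension $m\ge2$, then $\cM_G^v(M)$ contains a countable intersection of ample sets.
\end{Theorem}

\begin{proof}
We may assume that the action is not transitive, so that no orbit is open. Invariant smooth functions separate orbits. Hence there is a countable dense set $S\subset M$ such that each $p\in S$ admits an invariant function $u$ with $u(p)=0$ and $du_p\ne0$.

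Let $R$ be the scalar curvature of $g$ and $\Delta=\operatorname{div}\operatorname{grad}$. The smooth map
\[
J_g=(R,\Delta R,\dots,\Delta^mR)\colon M\to\R^{m+1}
\]
is invariant under $\Isom(g)$. For $p\in S$ and a compact set $C\subset M\setminus Gp$, consider the open set
\[
\mathcal U_{p,C}=\{g : J_g(p)\notin J_g(C)\}.
\]
We show that it is ample. Take $u$ as above and an invariant cutoff $\rho$, equal to $1$ near $p$, whose support is compact modulo $G$ and misses $C$. For $a\in\R^{m+1}$ put
\[
g_a=e^{2f}g,\qquad f=\rho\sum_{j=1}^{m+1}a_ju^{2j}.
\]
By \cite[Theorem~1.159]{Besse}, the scalar curvature of $g_a$ is
\[
e^{-2f}\bigl(R-2(m-1)\Delta f-(m-1)(m-2)|df|^2\bigr).
\]
The $j$th coordinate of $J_{g_a}(p)$ depends only on the $2j$-jet of $f$ at $p$. It equals
\[
-2(m-1)\,(2j)!\,|du_p|^{2j}\,a_j+(\text{a smooth function of }a_1,\dots,a_{j-1}).
\]
So $a\mapsto J_{g_a}(p)$ is a local diffeomorphism. On the other hand, $J_{g_a}(C)=J_g(C)$ has measure zero in $\R^{m+1}$. Thus $g_a\in\mathcal U_{p,C}$ for some arbitrarily small $a$.

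For each $p\in S$, exhaust $M\setminus Gp$ by countably many compact sets $C$. If $g$ lies in all the resulting sets $\mathcal U_{p,C}$, every isometry of $g$ sends each $p\in S$ into $Gp$. Since $S$ is dense and $M/G$ is Hausdorff, $g$ is vertical.
\end{proof}

This proves Theorem~\ref{th:main}$(a)$.

\section{Maximal rigidity}\label{se:max}

Throughout this section $G$ acts freely and properly on the connected manifold $M$, with $\dim M\ge2$ and $n=\dim G$. We prove Theorem~\ref{th:main}$(b)$ in parts. The first part extends a consequence of Ebin's semicontinuity theorem \cite[Theorem~8.1]{Ebin} to non-compact groups.

\begin{proof}[Proof of Theorem~\ref{th:main}$(b)$: openness]
Let $M/G$ be compact, so that all invariant metrics are complete, and let $g_i\to g\in\cM_G^{\max}(M)$. We check the two conditions in \eqref{eq:char} for large $i$.

Let $f$ be the projection to $M/G$ followed by an embedding in a Euclidean space, and put
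\[
\ep_i=\sup\{|f(\phi p)-f(p)| : p\in M,\ \phi\in\Isom(g_i)\}.
\]
Suppose that $\ep_i>0$ along a subsequence, and choose $\phi_i,p_i$ with $|f(\phi_ip_i)-f(p_i)|\ge\frac34\ep_i$. Multiply $\phi_i$ on both sides by elements of $G$ and pass to a subsequence. We may then assume that $p_i\to p$ and that $\phi_ip_i$ is a point of its orbit nearest to $p_i$ for $g$. The distance $d_g(p_i,\phi_ip_i)$ is now a distance in $M/G$, so it is bounded and is $O(\ep_i)$.

By (R2) we may assume $\phi_i\to\phi\in\Isom(g)=G$. The distances just mentioned then tend to $0$. Hence $\phi p=p$, and $\phi$ is the identity. It follows that the differential of $f\circ\phi_i-f$ tends to $0$ uniformly near $p$. Comparing the values of this function at $p_i$ and $\phi_ip_i$ gives
\[
f(\phi_i^2p_i)-f(p_i)=2\bigl(f(\phi_ip_i)-f(p_i)\bigr)+o(\ep_i).
\]
This contradicts the definition of $\ep_i$. So $g_i$ is eventually vertical.

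Next fix $p\in M$. A non-trivial element of $\Isom(g_i)_p$ has a power whose differential at $p$ has an eigenvalue with real part $\le 0$. If such elements existed for infinitely many $i$, then (R2) would give a non-trivial element of $\Isom(g)_p$.
\end{proof}

In the next two parts we fix $p\in M$. By Theorem~\ref{th:vert}, Lemma~\ref{le:ample}$(a)$ and \eqref{eq:char}, a non-exceptional action is dealt with once we find finitely many ample conditions that force $\Isom(g)_p$ to be trivial for vertical $g$. An isometry of a vertical metric covers the identity of $M/G$, so it preserves the horizontal lift of every vector field on $M/G$. Brackets of such lifts are used for the same purpose in \cite{C2}.

\begin{proof}[Proof of Theorem~\ref{th:main}$(b)$: the case $\dim M/G\ge2$]
Take coordinates $s_1,\dots,s_c$ on $M/G$ centered at the image of $p$, and let $X_i$ be the horizontal lift of $\partial_i$. Require that
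\[
X_1,\dots,X_c\quad\text{and}\quad(\ad X_1)^jX_2\quad(1\le j\le n)
\]
form a basis at $p$. For vertical $g$ this makes $\Isom(g)_p$ trivial, by (R1).

In a local trivialization, with $e_1,\dots,e_n$ a basis of left-invariant fields on $G$, the requirement is met by the invariant horizontal distribution
\[
X_2=\partial_2+\sum_{j=1}^n\frac{s_1^j}{j!}\,e_j,\qquad X_i=\partial_i\quad(i\ne2).
\]
It is therefore ample by Lemma~\ref{le:ample}$(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}$(b)$: the case $\dim M/G=1$]
Here $n\ge1$. Identify $M/G$ with $\R$ or $\R/\mathbb Z$. Let $X$ be the horizontal lift of $\partial_s$ and $\gamma$ its integral curve through $p$. The map
\begin{equation}\label{eq:cover}
\R\times G_0\to M,\qquad (s,c)\mapsto c\gamma(s),
\end{equation}
pulls $g$ back to $h(s)\,ds^2+g_s$, where the $g_s$ are left-invariant metrics on $G_0$.

If $M/G_0\cong\R$, then \eqref{eq:cover} is a diffeomorphism. If $M/G_0\cong S^1$, write $\gamma(1)=ap$ with $a=a(g)\in G$. The class of $a$ does not depend on $g$ and generates $G/G_0$, which has order $k$. In this case \eqref{eq:cover} is a covering, and its deck group is generated by $(s,c)\mapsto(s+k,ca^{-k})$.

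\emph{Exceptional actions.} Since $G_0$ is abelian, $(s,c)\mapsto(s,c^{-1})$ is a non-trivial isometry of $h(s)\,ds^2+g_s$. In the circle case it commutes with the deck group, because $a^{2k}=e$. It thus descends to a non-trivial element of $\Isom(g)_p$.

\emph{Non-exceptional actions.} Require that the derivatives $\partial_s^jg_s|_{s=0}$, $1\le j\le n(n+1)/2$, form a basis of $S^2\fg^*$. They are the restrictions of the Lie derivatives $L_X^jg$ to $G_0p\cong G_0$, so the condition is ample by Lemma~\ref{le:ample}$(b)$.

Let $g$ be a vertical metric satisfying it, and let $\phi\in\Isom(g)_p$. Then $\phi$ preserves all left-invariant symmetric $2$-tensors on $G_0$, among them $\eta^2$ for each $\eta\in\fg^*$. So $\phi^*\eta=\pm\eta$, and by linearity the sign does not depend on $\eta$. If it is $+$, then $\phi$ is the identity by (R1). If it is $-$, then $-\mathrm{id}$ is an automorphism of $\fg$, so $G_0$ is abelian and $\phi$ restricts to its inversion. This finishes the proof when $G_0$ is not abelian.

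Suppose that $G_0$ is abelian. As the action is not exceptional, we are in the circle case. Since $\phi$ fixes $\gamma(k)=a^kp$, the sign $-$ forces $a^{2k}=e$. It remains to see that the open condition $a(g)^{2k}\ne e$ is ample.

For any $a'$ whose class generates $G/G_0$ and any $c\in G_0$ we have
\[
(a'c)^{2k}=(a')^{2k}\nu(c)^2,\qquad\text{where }\ \nu(c)=\prod_{w\in G/G_0}wcw^{-1}.
\]
If the $2k$th power map were trivial on the component $aG_0$, it would thus be trivial on every generating component $a^jG_0$, and the action would be exceptional. So the elements with trivial $2k$th power form a proper analytic subset of $aG_0$, which is nowhere dense.

Finally, let $v\in\fg$ be small, and let $\rho$ be a bump function of integral $1$ supported in $(0,1)$. In the trivialization given by $\gamma$ over that interval, replace $X$ by $X+\rho(s)v$, keeping the metrics of the base and of the fibers. This small perturbation replaces $a(g)$ by $\exp(v)a(g)$, which proves ampleness.
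\end{proof}

The remaining case, $\dim M/G=0$, is Theorem~\ref{th:left} below. Granting it, we deduce the corollaries.

\begin{proof}[Proof of Corollaries~\ref{cor:compact} and~\ref{cor:real}]
A compact connected group satisfying (E1), (E3) or (E4) is solvable, hence a torus. It cannot satisfy (E5), since $\chi=1$ and $Z^1(G,\chi)=0$. This gives Corollary~\ref{cor:compact}.

For Corollary~\ref{cor:real}, take a connected surface $\Sigma$ whose fundamental group is free of countably infinite rank. Choose a homomorphism $\pi_1\Sigma\to G$ whose image meets every component. The associated principal $G$-bundle over $\Sigma$ is connected, and Theorem~\ref{th:main}$(b)$ applies to it. If $G$ is connected and non-trivial, its action on $G\times S^1$ is not exceptional, because $k=1$ and some $a\in G$ has $a^2\neq e$. The last assertion is Theorem~\ref{th:left}.
\end{proof}

\section{Left-invariant metrics}\label{se:left}

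From now on $G$ is connected, of dimension $n\ge1$, and acts on itself by left translations. We write $G=\widetilde G/\Gamma$, with $\widetilde G$ simply connected and $\Gamma$ discrete and central. Vectors, forms and subspaces of $\fg$ are identified with left-invariant fields, forms and distributions on $G$. In particular, $\phi_*v=v$ is an equality of vector fields on all of $G$. Angle brackets denote linear spans.

\begin{Theorem}\label{th:left}
If $G$ is exceptional, every left-invariant metric is preserved by a non-trivial automorphism of $G$. Otherwise the maximally rigid metrics are open dense among the left-invariant ones.
\end{Theorem}

The plan for the second assertion is as follows.
\begin{enumerate}[$(a)$]\itemsep=0pt
\item Nearly collapsed metrics force their isometries to preserve a prescribed structure, which we call a marking (Lemma~\ref{le:mark}).
\item The symmetries of a generic marking fix two left-invariant vector fields (Proposition~\ref{pr:plane}). This uses the failure of (E1)--(E4).
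\item Symmetries of a generic marking that fix those two fields are trivial (Proposition~\ref{pr:rest}). This also uses the failure of (E5).
\item One maximally rigid metric yields a dense set of them, by analyticity.
\end{enumerate}

\subsection{The exceptional groups}

We record two elementary facts.

First, suppose that $\fg=\R x_0\oplus\fn$ with $\fn=\fn_1\oplus\fn_2$ and $\ad x_0=j$ on $\fn_j$. Then $[\fn_1,\fn_1]\subseteq\fn_2$ and $[\fn,\fn_2]=0$. Applying $\exp\ad\fn_1$ and then $\exp\ad\fn_2$ shows that every element of $x_0+\fn$ is conjugate to $x_0$. We may therefore choose the grading so that $x_0$ spans any given complement of $\fn$.

Second, suppose that $\fg=\R x\oplus\fa$ is non-abelian and $\fa$ is an abelian ideal. Then $\widetilde G=\R\ltimes\fa$ and $\fz=\fa\cap\ker\ad x$. The center of $\widetilde G$ is
\begin{equation}\label{eq:center}
\{\exp(sx)\exp(v) : e^{s\ad x}=1,\ v\in\fz\}.
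\end{equation}
Let $\theta$ be the closed left-invariant form with kernel $\fa$ and $\theta(x)=1$. The last alternative in (E4) says that $\theta$ is exact on $G$, or equivalently that $\Gamma\subseteq\exp\fa$. So if (E4) fails, then
\begin{equation}\label{eq:notE4}
\fz\ne0,\qquad\theta\text{ has a non-zero period},\qquad e^{s\ad x}=1\text{ for some }s\ne0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:left}: exceptional groups]
Let $Q$ be an inner product on $\fg$. In the first four cases we exhibit a non-trivial orthogonal automorphism of $\fg$ whose lift to $\widetilde G$ preserves $\Gamma$.

(E1) If $\fg$ is abelian, take $-1$. Otherwise take $1$ on $\fz$ and $-1$ on $\fz^\perp$. This fixes the center $\exp\fz$ of $\widetilde G$ pointwise.

(E2) By \cite[Section~4]{Milnor} there is an orthonormal basis in which the bracket of any two vectors is a multiple of the third. Take $\operatorname{diag}(1,-1,-1)$. The center of $\widetilde G$ is cyclic, so each of its subgroups is preserved.

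(E3) Here $\widetilde G$ has trivial center. Choose the grading with $x_0\perp\fn$, and write $\fn_2=\R c$. Define $\omega\in\Lambda^2\fn_1^*$ and $v_0\in\fn_1$ by
\[
[v,w]=\omega(v,w)c,\qquad Q(v,c)=Q(v,v_0)\qquad(v,w\in\fn_1).
\]
Split $\fn_1$ into $\ker\omega$ and planes, orthogonally for both $Q$ and $\omega$. Let $\sigma$ be $-1$ on $\ker\omega$, and on each plane a reflection that negates the component of $v_0$. Then $\sigma^*\omega=-\omega$ and $\sigma v_0=-v_0$, so $1\oplus\sigma\oplus(-1)$ is an orthogonal automorphism.

(E4) We may assume that $\fg$ is non-abelian. Choose $x\perp\fa$, and take $1$ on $\R x$ and $-1$ on $\fa$. By \eqref{eq:center}, $\Gamma$ lies in $\exp\R x$ if $\fz=0$. Under the other alternative it lies in $\exp\fa$. Either way it is preserved.

(E5) An element of $Z^1(G,\chi)$ is determined by its differential at $e$. Counting dimensions, we find a unit vector $u\in\fg_\chi$ and $f\in Z^1(G,\chi)$ with $df_e=Q(u,\cdot)$. The cocycle identity shows that $a\mapsto\exp(-2f(a)u)\,a$ is an endomorphism of $G$. Its differential is the orthogonal reflection in $u^\perp$, so it is an isometric automorphism of order two.
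\end{proof}

The other groups fall into two classes.

\begin{Lemma}\label{le:types}
If $G$ is not exceptional, then $\fg$ is of one of the following types.
\begin{enumerate}[\upshape(I)]\itemsep=0pt
\item For some $x,y\in\fg$, the vectors $x$, $y$, $[x,y]$, $[x,[x,y]]$ are linearly independent.
\item $\fg=\R x_0\oplus\fn_1\oplus\fn_2$, with $\ad x_0=j$ on $\fn_j$, $[\fn_1,\fn_1]\ne0$ and $\dim\fn_2\ge2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume that (I) fails. Then for each $v\neq0$ the minimal polynomial of $\ad v$ on $\fg/\R v$ has degree $\le2$.

There is no abelian ideal $\fa$ of codimension one. Indeed, $\fg$ is not abelian, so \eqref{eq:notE4} would give $\ad x$ three distinct eigenvalues on $\fa$: zero and a non-zero imaginary pair.

Take a regular element $x$, with Fitting decomposition $\fg=\fh\oplus\fm$. Thus $\fh\ni x$ is a nilpotent subalgebra, $[\fh,\fm]\subseteq\fm$, and $\ad x$ is invertible on $\fm$.

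Suppose that $\fm=0$. For $v\notin[\fg,\fg]$ the operator $(\ad v)^2$ takes values in $\R v\cap[\fg,\fg]=0$. By density $(\ad v)^2=0$ for all $v$. So $[u,[v,w]]$ is alternating, and the Jacobi identity makes it zero. This is (E1), which is excluded.

Suppose that $\fm\ne0$ and $\dim\fh\ge2$. For $v\in\fh$ near $x$, the minimal polynomial has the root $0$ and a non-zero root. Hence $\ad v$ is a scalar $\lambda(v)$ on $\fm$, and $[v,\fh]\subseteq\R v$. By nilpotency, $[v,\fh]=0$. So $\fh$ is abelian and acts on $\fm$ through a linear form $\lambda$. Also $[\fm,\fm]=0$, since $2\lambda(x)$ is not an eigenvalue of $\ad x$. Then $\ker\lambda\oplus\fm$ is an abelian ideal of codimension one, which is excluded.

Thus $\fh=\R x$ and $[\fm,\fm]\ne0$. The operator $\ad x$ has at most two eigenvalues on $\fm$, and the sum of some two of them (possibly equal) is zero or is again an eigenvalue. So they are $\{\alpha,-\alpha\}$ or $\{\alpha,2\alpha\}$, and $\ad x$ is semisimple.

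In the first case $[u,v]=\omega(u,v)x$ on $\fm$, with $\omega\neq0$. The Jacobi identity gives
\[
\omega(u,v)w+\omega(v,w)u+\omega(w,u)v=0,
\]
so $\dim\fm=2$. Then $\fg$ is perfect of dimension $3$, which is (E2). In the second case $\alpha$ is real and $x_0=x/\alpha$ defines a grading. As (E3) fails, $\fg$ is of type (II).
\end{proof}

\subsection{Markings}

For the rest of the proof, $G$ is not exceptional.

\begin{Definition}
A \emph{marking} is a quadruple $\bd=(x,y,\xi,q)$ in which
\begin{itemize}\itemsep=0pt
\item $x,y\in\fg$ and $\xi\in\fg^*$ satisfy $\xi(x)=\xi(y)=0$ and $\xi([x,y])=1$;
\item $q$ is a positive semidefinite symmetric form on $\fg$ with kernel $\langle x,y,[x,y]\rangle$.
\end{itemize}
We attach to it the notation
\begin{gather*}
z=[x,y],\qquad b=\ad x,\qquad P=\langle x,y\rangle,\qquad W=\langle x,y,z\rangle,\\
N=\{v\in\fg : \xi(v)=\xi([x,v])=\xi([y,v])=0\},
\end{gather*}
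and give $P$ the metric in which $x,y$ are orthonormal. The group $K_\bd$ consists of the diffeomorphisms of $G$ that fix $e$, preserve the distribution $P$ and its metric, preserve $q$, and preserve $\xi$ up to sign.
\end{Definition}

The three forms defining $N$ restrict to a basis of $W^*$, so $\fg=W\oplus N$. This splitting is orthogonal for the left-invariant metric
\[
Q_\bd=\xi^2+(\iota_xd\xi)^2+(\iota_yd\xi)^2+q,
\]
which extends the metric of $P$. The formula is independent of the orthonormal frame of $P$. Hence $K_\bd$ preserves $Q_\bd$, $W$ and $N$, and (R1) and (R2) apply to its elements. Rotating the pair $(x,y)$ changes neither $Q_\bd$ nor $K_\bd$.

The markings form an open subset $\mathcal D$ of an algebraic affine bundle over a non-empty Zariski-open set of pairs $(x,y)$. So a rational function that is non-zero at one marking is non-zero on an open dense subset of $\mathcal D$. A property holds for \emph{generic} markings if it holds on a residual subset of $\mathcal D$.

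The next proof uses the degeneration to a Heisenberg algebra from \cite[Section~2]{Milnor}.

\begin{Lemma}\label{le:mark}
For every marking $\bd$ there is a left-invariant metric $Q$ with $\Isom(Q)_e\subseteq K_\bd$.
\end{Lemma}

\begin{proof}
Let $\mathcal F$ be the manifold of quadruples consisting of a plane in $\fg$, a hyperplane containing it, and inner products on the plane and on the quotient of the hyperplane by the plane. The marking determines a point $\mathbf f_0\in\mathcal F$, with flag $P\subseteq H=\ker\xi$ and the metric induced by $q$ on $H/P$.

For $\mathbf f$ in a small closed coordinate ball $\mathcal B$ centered at $\mathbf f_0$, choose continuously a basis $e_1,\dots,e_n$ of $\fg$ as follows. The vectors $e_1,e_2$ are an orthonormal basis of the plane. The vectors $e_3,\dots,e_{n-1}$ lie in the hyperplane and are orthonormal modulo the plane. Finally, $e_n=[e_1,e_2]$. Let $Q_{\mathbf f,\ep}$ be the metric with orthonormal basis
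\[
E_j=\ep^{w_j}e_j,\qquad(w_1,\dots,w_n)=(-1,-1,0,\dots,0,1).
\]
Passing from $(e_j)$ to $(E_j)$ multiplies the structure constant $c_{ij}^k$ by $\ep^{w_i+w_j-w_k}$. For $i<j$ this exponent is $\ge-3$, with equality only for $(i,j,k)=(1,2,n)$. After multiplication by $\ep^3$, the structure constants therefore converge, as $\ep\to0$, to those of the algebra whose only non-zero bracket is $[E_1,E_2]=E_n$. The Ricci operator is a homogeneous quadratic function of the structure constants. So, in the basis $(E_j)$ and uniformly on $\mathcal B$,
\[
\ep^6\operatorname{Ric}(Q_{\mathbf f,\ep})\longrightarrow\tfrac12\operatorname{diag}(-1,-1,0,\dots,0,1).
\]

For small $\ep$, let $P'\subseteq H'$ be the spectral subspaces for the lowest $2$ and the lowest $n-1$ eigenvalues. Give $P'$ the metric $\ep^{-2}Q_{\mathbf f,\ep}$, and give $H'/P'$ the quotient metric of $Q_{\mathbf f,\ep}$. This defines a continuous map $\Phi_\ep\colon\mathcal B\to\mathcal F$. Every isometry of $Q_{\mathbf f,\ep}$ preserves the left-invariant structure $\Phi_\ep(\mathbf f)$.

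The maps $\Phi_\ep$ converge uniformly to the inclusion of $\mathcal B$. Indeed, $P'$ has a basis
\[
\ep\Bigl(E_j+\sum_ko(1)E_k\Bigr),\qquad j=1,2.
\]
This basis is asymptotically orthonormal, and it tends to $(e_1,e_2)$ because the vectors $\ep E_k$ are bounded. It is completed to a basis of $H'$ by vectors $E_j+o(1)E_n$ with $3\le j<n$. These tend to $e_j$ and are asymptotically orthonormal modulo $P'$.

For small $\ep$, Brouwer's theorem applied to $\mathbf f\mapsto\mathbf f_0+\mathbf f-\Phi_\ep(\mathbf f)$ now gives a point $\mathbf f$ with $\Phi_\ep(\mathbf f)=\mathbf f_0$. Put $Q=Q_{\mathbf f,\ep}$. An isometry $\phi$ of $Q$ preserves $P$, $H$ and the metrics of $P$ and $H/P$. It preserves the derived distribution $W=P+[P,P]$, and hence $q$, since $\fg/W\cong H/P$. Finally, $\phi^*\xi=h\xi$ for some function $h$, so $\phi^*d\xi=h\,d\xi$ on $P$. As $d\xi$ restricts to a unit area form on $P$, the function $h$ is the constant $1$ or $-1$.
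\end{proof}

\subsection{Fixing two vector fields}

Call a marking \emph{reflective} if some $\phi\in K_\bd$ has $\phi_*x=x$ and $\phi_*y=-y$. Given such a $\phi$, call a left-invariant field or form \emph{even} if $\phi$ fixes it and \emph{odd} if $\phi$ negates it. Parities multiply under brackets, and also under the operation $(\eta,v)\mapsto\eta\circ\ad v=-L_v\eta$. In particular $z$ is odd, and so is $\xi$. None of this requires $\phi$ to be a group automorphism.

\begin{Lemma}\label{le:parity}
Fix $x,y,\xi$. Suppose that $(x,y,\xi,q)$ is reflective, by means of a map $\phi_q$, for all $q$ in a non-empty open set. Let $\tau\in\fg^*$ be even for all $\phi_q$ or odd for all $\phi_q$, with $\tau|_N\ne0$. Define $t(q)\in N$ by requiring $q(t(q),\cdot)=\tau$ on $N$.
\begin{enumerate}[$(a)$]\itemsep=0pt
\item For $\phi_q$, the vector $t(q)$ has the parity of $\tau$. These vectors fill an open set $T\subseteq N\setminus\{0\}$.
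\item Let $t\in T$. If $v$ is even and $w$ is odd for every $\phi_q$ with $t(q)=t$, then $v$ or $w$ lies in $W+\R t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(a)$ The map $\phi_q$ preserves $N$ and $q$. The map $q\mapsto t(q)$ is a submersion, because $\tau|_N\ne0$.

$(b)$ We have $q(v,w)=0$ for all these $q$. Adding to $q$ a small symmetric form whose kernel contains $W+\R t$ does not change $t(q)$. So every symmetric form on $\fg/(W+\R t)$ vanishes on the pair $(v,w)$, and one of the two classes is zero.
\end{proof}

\begin{Proposition}\label{pr:plane}
For a generic marking, $N$ is not invariant under $\ad P$, and every element of $K_\bd$ fixes the vector fields $x$ and $y$.
\end{Proposition}

The first condition says that the forms $\xi\circ D$, with $D$ a possibly empty word in $\ad x$ and $\ad y$, span a space of dimension $>3$. It is Zariski open, so it suffices to check it for one marking. We treat the two types of Lemma~\ref{le:types} in turn.

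\begin{proof}[Proof of Proposition~\ref{pr:plane}: type \textup{(I)}]
\emph{Step 1: the first condition.} Suppose that $x,y,z,bz$ are independent. We claim that
\begin{equation}\label{eq:tau}
(\xi\circ b^2)|_N\ne0\quad\text{for an open dense set of }\xi.
\end{equation}
If $\xi b^2$ vanishes on $N$, it is a combination of $\xi$, $\xi b$ and $\xi\circ\ad y$. Evaluating at $x$ shows that the last coefficient is zero. So it suffices that $\xi,\xi b,\xi b^2$ be independent. This is a homogeneous Zariski-open condition on the annihilator of $P$. It holds for any form that kills $W$ but not $bz$, as one sees by evaluating on $y,z,bz$. This proves \eqref{eq:tau}, and with it the first condition.

\emph{Step 2: reduction to reflective markings.} For $w\in P$ put
\[
\beta(w)=q([w,z],[w,z]),\qquad\ell(w)=\xi([w,z]).
\]
For a section $w$ of the distribution $P$, the class of $[w,z]$ modulo $W$ is tensorial in $w$. It does not change when a section of $P$ is added to $z$. Every $\phi\in K_\bd$ sends $z$ to $\pm z$ plus a section of $P$, so it preserves $\beta$.

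Generically $bz\notin W$, so $\beta\ne0$, and also $\ell\ne0$. Changing the basis $(x,y)$ by $SL(2,\R)$ varies the metric of $P$ without affecting $\beta$ or $\ell$. Hence $\beta$ generically has two distinct eigenvalues with respect to that metric. Then $\phi$ preserves the two unit eigenvector fields up to constant signs. It therefore acts on the two-dimensional space $P$ of vector fields by an orthogonal involution $\sigma$. It multiplies both $z$ and $\xi$ by $\det\sigma$, so $\ell\circ\sigma=\ell$. Consequently either $\sigma=1$, or $\ker\ell$ is an eigenline of $\beta$ and $\sigma$ is the reflection that negates it.

Let
\[
Y(P)=\ker\beta=\{w\in P:[w,z]\in W\}.
\]
If $Y(P)=0$ for generic $P$, then $\beta$ runs through all inner products on $P$ as $q$ varies. Generically $\ker\ell$ is not an eigenline, and we are done.

Otherwise $Y(P)$ is a line, depending continuously on $P$ in an open dense set of planes. Varying the metric of $P$ shows that generically $\ker\ell$ is not orthogonal to $Y(P)$. So on an open dense set of markings, the only possible $\sigma\neq1$ is the reflection that negates $Y(P)$. By (R2), the markings for which it occurs form a relatively closed subset. It remains to show that the interior $\mathcal W$ of this subset is empty.

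Suppose that it is not. After a rotation, a marking in $\mathcal W$ has $y\in Y(P)$. It is then reflective, as are all nearby markings with $y\in Y(P)$. We work only with markings normalized in this way. For them $x,y,z,bz$ are independent.

\emph{Step 3: the centralizer of $y$ is an ideal of codimension one.} Perturb $\xi$ so that \eqref{eq:tau} holds, and apply Lemma~\ref{le:parity} to the odd form $\tau=\xi b^2$. For $t\in T$, the vector $[y,t]$ is even and $bz$ is odd. If $n\ge5$, those $t\in T$ with $bz\notin W+\R t$ span $N$, and they satisfy $[y,t]\in W+\R t$. If $n=4$, this inclusion holds trivially for all $t\in T$. Also $[y,z]$ is even and lies in $W$.

The even vectors in $W+\R t$ are the multiples of $x$. Hence the hyperplane $\fa=\langle y,z\rangle\oplus N$ satisfies $[y,\fa]\subseteq\R x$. Replacing $x$ by $x+\ep y$ changes neither $z$ nor $N$, so also $[y,\fa]\subseteq\R(x+\ep y)$ for small $\ep$. Thus $[y,\fa]=0$. So $\fa$ is the centralizer of $y$, and in particular a subalgebra.

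Every odd vector $v$ lies in $\fa$, because $[y,v]$ is even and is a multiple of the odd vector $z$. Applying this to $by$, $bz$ and $bt$ for $t\in T$ gives $b\fa\subseteq\fa$. So $\fa$ is an ideal.

We have not moved $P$ in this step. The conclusion therefore holds for a generator of $Y(P')$, for every plane $P'$ near $P$.

\emph{Step 4: $\fa$ is abelian.} The center of $\fa$ is an ideal of $\fg$, so it contains $z$ as well as $y$. Take $t=t(q)\in T$. For small $\delta$ and $\ep$ consider
\[
y'=y+\delta z+\ep t,\qquad P'=\langle x,y'\rangle.
\]
The map $\phi_q$ fixes $x$ and negates $y'$. As it respects brackets, it preserves $Y(P')$, which is thus $\R x$ or $\R y'$. By continuity it is $\R y'$. Step~3 shows that $\ad y'$ has rank one, so
\[
\ep[t,\fa]=[y',\fa]\subseteq\R\,by'=\R(z+\delta\,bz+\ep\,bt).
\]
Fix a small $\ep\ne0$. Different values of $\delta$ give different lines on the right, so $[t,\fa]=0$. Since $T$ spans $N$, the ideal $\fa$ is abelian.

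\emph{Step 5: periods.} Now \eqref{eq:notE4} holds, with $\theta=-\xi\circ\ad y$. This form is even. The operator $b$ is semisimple, so the projection $\pi_0$ onto $\ker b$ along $\operatorname{im}b=[\fg,\fg]$ is a polynomial in $b$. Hence $\xi_0=\xi\circ\pi_0$ is closed and odd.

Take a loop at $e$ on which $\theta$ has non-zero period, and follow it by its image under the map $\phi$ that makes the marking reflective. This gives a loop $\gamma$ with
\[
\int_\gamma\theta\ne0,\qquad\int_\gamma\xi_0=0.
\]

Since $\fz\ne0$ and $\fz\cap P=0$, we may assume, after perturbing $\xi$, that $\xi(c)=1$ for some $c\in\fz$. For small $\ep$, apply the same reasoning to a nearby marking
\[
(x+\ep c,\ y,\ \xi-\ep\theta,\ q_\ep).
\]
It is normalized, as $[y,z]=0$. It has the same $b$ and $\theta$, and $\xi_0$ is replaced by $\xi_0-\ep\theta$. So every small $\ep$ equals $\int_\gamma\xi_0\big/\int_\gamma\theta$ for some $\gamma\in\pi_1(G)$. This is impossible because $\pi_1(G)$ is countable. Hence $\mathcal W$ is empty.
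\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:plane}: type \textup{(II)}]
Generically $P\not\subseteq\fn$. Rotate the marking so that $y\in\fn$, and choose the grading so that $x\in\R x_0$. The projections $\pi_j\colon\fg\to\fn_j$ are then polynomials in $b$. We write $v_j=\pi_jv$. We have $W=\langle x,y_1,y_2\rangle$ and $[y_1,y_2]=0$, so $W$ is a subalgebra.

Let $r\in W$ be determined by $\xi(r)=1$ and $\xi([r,P])=0$. It is a unit normal to $P$ in $W$ for $Q_\bd$, so $K_\bd$ preserves it up to sign. The equation $\xi([r,y])=0$ gives $r\in\langle y_1,y_2\rangle$. Hence $[r,y]=0$, and $[r,x]$ is a non-zero element of $\langle y_1,y_2\rangle\cap\ker\xi=\R y$. It follows that the restriction of $L_rQ_\bd$ to $P$ has exactly two null lines, $\R x$ and $\R y$.

Every $\phi\in K_\bd$ therefore permutes the fields $\pm x,\pm y$ and induces an automorphism of the Lie algebra $W$. On $W$ the trace of $\ad x$ is non-zero and that of $\ad y$ is zero. So $\phi_*x=x$ and $\phi_*y=\pm y$.

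On an open dense set of markings,
\begin{equation}\label{eq:IIgen}
[y_1,\fn_1]\not\subseteq\R y_2\qquad\text{and}\qquad\xi([y_1,\fn_1])\ne0.
\end{equation}
Indeed, one can first move $y_1$ off the center of $\fn$, then move $y_2$ using $\dim\fn_2\ge2$, and then move $\xi$. Under \eqref{eq:IIgen}, the form $\tau=\xi\circ\pi_2\circ\ad y_1$ is non-zero and vanishes on $W$, so $\tau|_N\ne0$. Since $\pi_2\circ\ad y_1$ lies in the associative algebra generated by $\ad P$, this gives the first condition.

By (R2), the occurrence of the sign $\phi_*y=-y$ is a closed condition on these markings. Suppose that it holds on a non-empty open set. Then $y_1$ is odd and $\tau$ is even, so Lemma~\ref{le:parity} applies. For $t\in T$, the vector $t_2$ is even and $[y_1,t_1]$ is odd.

The space $N$ maps isomorphically onto $\fg/W=\fn_1/\R y_1\oplus\fn_2/\R y_2$. We can therefore choose $t\in T$ so that neither $t_2$ nor $[y_1,t_1]$ lies in $\R y_2$. Then $t_1\notin\R y_1$, so $(W+\R t)\cap\fn_2=\R y_2$. This contradicts Lemma~\ref{le:parity}$(b)$.
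\end{proof}

\subsection{Removing the remaining isotropy}

For a marking $\bd$, let $F$ be the smallest subspace of $\fg$ that contains $x,y$ and is closed under the two operations
\[
(v,w)\mapsto(\ad v)w,\qquad(v,w)\mapsto(\ad v)^*w.
\]
Let $U=F^\perp$. Adjoints and orthogonal complements refer to $Q_\bd$. Then $F$ is a subalgebra, and
\begin{equation}\label{eq:FU}
W\subseteq F,\qquad U\subseteq N,\qquad[F,U]\subseteq U.
\end{equation}
The field $(\ad v)^*w$ is dual to the form $-L_v(Q_\bd(w,\cdot))$. So an element of $K_\bd$ that fixes $x$ and $y$ fixes every vector field in $F$.

The space $F$ is spanned by vectors that depend rationally on $\bd$. It has maximal dimension, and varies smoothly, on an open dense set of markings. Let $\mathcal D'$ be the part of this set where $N$ is not $\ad P$-invariant. It is open dense by Proposition~\ref{pr:plane}.

\begin{Lemma}\label{le:U}
For $\bd\in\mathcal D'$ there is a $\chi$ with $U\subseteq\fg_\chi$.
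\end{Lemma}

\begin{proof}
Assume $U\ne0$, and put $m=\dim F/W=\dim(F\cap N)$. Let $N_0$ be the largest $\ad P$-invariant subspace of $N$. Then $U\subseteq N_0\subsetneq N$, so
\[
\dim(F\cap N_0)\le m-1.
\]
We may change the inner product on $U$ arbitrarily, keeping the one on $F$ and keeping $F\perp U$. By \eqref{eq:FU} this does not affect the two operations on $F$. So it changes neither $F$ nor $U$, and the marking stays in $\mathcal D'$.

\emph{Step 1: varying $q$.} Replace $q$ by $q+\ep h$, where $h$ is any symmetric form whose kernel contains $W$. The spaces $F$ and $U$ become graphs of maps $F\to U$ and $U\to F$. Let $A$ and $B$ be the derivatives of these maps at $\ep=0$. They depend linearly on $h$.

The deformed spaces satisfy \eqref{eq:FU}, with the same $W$, $N$ and $N_0$. In particular they are $b$-invariant, and they are orthogonal to each other for the skew form $\Omega(v,w)=\xi([v,w])$. Differentiating gives, for $v\in F$ and $u\in U$,
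\begin{gather}
A(W)=0,\qquad B(U)\subseteq F\cap N_0,\qquad Ab=bA,\qquad Bb=bB,\label{eq:AB1}\\
\Omega(Av,u)+\Omega(v,Bu)=0,\label{eq:AB2}\\
q(Av,u)+q(v,Bu)=-h(v,u).\label{eq:AB3}
\end{gather}
Let $U=U'\oplus U''$ be an orthogonal splitting with $k=\dim U'$. Write $A'$ for the $U'$-component of $A$, and $B'$ for $B|_{U'}$. By \eqref{eq:AB3}, the pair $(A',B')$ determines $h$ on $F/W\times U'$, where $h$ is arbitrary. Hence
\begin{equation}\label{eq:count}
\text{the pairs }(A',B')\text{ form a vector space of dimension}\ \ge mk.
\end{equation}

\emph{Step 2: $b$ is scalar on $U$.} Otherwise the $\R[b]$-module $U$ has a cyclic direct summand $U'$ of dimension $k\ge2$. Change the inner product on $U$ so that $U'$ is orthogonal to an invariant complement $U''$. By \eqref{eq:AB1}, $B'$ is determined by its value on a cyclic vector, which lies in $F\cap N_0$. The dual of $U'$ is cyclic too, so $A'$ is determined by its composition with a cyclic covector, which lies in $(F/W)^*$. Then \eqref{eq:count} gives $mk\le(m-1)+m$, a contradiction.

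\emph{Step 3: $\Omega$ vanishes on $U$.} Let $U''$ be the radical of $\Omega|_U$, and $U'$ its orthogonal complement in $U$. The form $\Omega$ is non-degenerate on $U'$, so \eqref{eq:AB2} determines $A'$ in terms of $B'$. Now \eqref{eq:count} gives $mk\le(m-1)k$, that is, $k=0$.

\emph{Step 4: varying $x$ and $\xi$.} Steps 2 and 3 hold at every point of the open set $\mathcal D'$, so we can differentiate their conclusions along any curve of markings through $\bd$. The space $U$ again moves to first order by some map $B\colon U\to F$.

Given $v\in\fg$, choose a curve with $\dot x=v$. Differentiate the equation $[x,u]=\mu u$ of Step~2 and take $U$-components. This gives $[v,u]\equiv\dot\mu u$ modulo $F$. So there is $\lambda\in\fg^*$ with
\[
[v,u]\equiv\lambda(v)u\pmod F\qquad(v\in\fg,\ u\in U).
\]
For $v\in F$ this is an equality, by \eqref{eq:FU}. Taking $v=u$ shows that $\lambda(U)=0$.

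Next vary only $\xi$, in a direction $\eta$ with $\eta(W)=0$. Step~3 gives, for $u,u'\in U$,
\[
\eta([u,u'])+\Omega(Bu,u')+\Omega(u,Bu')=0.
\]
The last two terms vanish, as $\Omega(F,U)=0$. So $c=[u,u']$ lies in $W\cap\ker\xi=P$. The Jacobi identity gives $[v,c]=2\lambda(v)c$ for $v\in P$. Since $P$ is not a subalgebra, $c=0$.

Thus $[v,u]=\lambda(v)u$ for all $v\in\fg$ and $u\in U$. As $G$ is connected, it acts on $U$ by a positive character $\chi$.
\end{proof}

\begin{Proposition}\label{pr:rest}
For a generic marking, the only element of $K_\bd$ that fixes the vector fields $x$ and $y$ is the identity.
\end{Proposition}

\begin{proof}
Let $Z_\chi\subseteq\fg^*$ be the space of differentials at $e$ of elements of $Z^1(G,\chi)$. Let $\Lambda$ be the countable group $\{c\in\fz:\exp c=e\text{ in }G\}$. We first show that a generic marking has two properties:
\begin{enumerate}[(i)]\itemsep=0pt
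\item $\Lambda\cap\ker\xi=0$;
\item there are no $\chi$ and non-zero $u\in\fg_\chi\cap\ker\xi$ with $q(u,\cdot)\in Z_\chi$.
\end{enumerate}

The plane $P$ is not a subalgebra, so it contains no one-dimensional ideal. Hence a generic $\xi$ is non-zero on any given such ideal, which yields (i).

For (ii), only finitely many $\chi$ have $\fg_\chi\ne0$, so we fix one. Failure of (ii) is a closed condition, and it suffices to prove that (ii) holds densely. Choose $P$ so that restriction $Z_\chi\to P^*$ has maximal rank, and choose $\xi$ non-zero on $\fg_\chi$. The space $I=\fg_\chi\cap\ker\xi$ lies in $N$ and has dimension $\dim\fg_\chi-1$.

Let $Z'$ be the kernel of $Z_\chi\to P^*$. It is zero or has dimension $\dim Z_\chi-2$. Each $\eta\in Z_\chi$ satisfies
\[
\eta([v,w])=d\chi(v)\eta(w)-d\chi(w)\eta(v),
\]
so the elements of $Z'$ vanish on $W$ and can be regarded as forms on $N$. Because (E5) fails, in both cases
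\[
\dim I+\dim Z'\le n-3=\dim N.
\]
Hence $Z'$ annihilates a subspace $I'\subseteq N$ with $\dim I'=\dim I$. The pairing $q\colon I\times I'\to\R$ is non-degenerate for some $q$: make $I'$ orthogonal to a common complement of $I$ and $I'$ in $N$. It is therefore non-degenerate for a dense set of $q$. For these $q$, no non-zero $u\in I$ has $q(u,\cdot)\in Z'$. Since $q(u,\cdot)$ always vanishes on $P$, this proves (ii).

Now let $\bd\in\mathcal D'$ satisfy (i) and (ii), and suppose that $\phi\in K_\bd$ is non-trivial and fixes $x$ and $y$. Its differential at $e$ is the identity on $F$ and an orthogonal map $\sigma\ne1$ on $U$. Choose a non-zero $u\in U$ orthogonal to $\ker(\sigma-1)$.

By Lemma~\ref{le:U}, $U\subseteq\fg_\chi$ is an abelian ideal and $\widetilde G=U\rtimes\widetilde F$, where $\widetilde F$ acts through $\chi$. The function $f(w,a)=q(u,w)$ on $\widetilde G$ is a $\chi$-cocycle, with differential $q(u,\cdot)$ at the identity. We show that $f$ vanishes on $\Gamma$. It then descends to $G$, contradicting (ii).

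Let $\gamma=(w,a)\in\Gamma$. If $\chi\ne1$, comparing $f(a'\gamma)$ with $f(\gamma a')$ gives $(\chi(a')-1)f(\gamma)=0$ for all $a'\in\widetilde G$. So $f(\gamma)=0$.

If $\chi=1$, then $\widetilde G=U\times\widetilde F$, both as a group and as a Riemannian manifold with the metric $Q_\bd$. By (R1), the lift of $\phi$ that fixes the identity is $\sigma\times\mathrm{id}$. It preserves $\Gamma$, so $(\sigma w-w,e)\in\Gamma$. Thus $\sigma w-w\in\Lambda\cap\ker\xi=0$. By the choice of $u$, we get $f(\gamma)=q(u,w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:left}: non-exceptional groups]
By Propositions~\ref{pr:plane} and~\ref{pr:rest}, $K_\bd$ is trivial for some marking. Lemma~\ref{le:mark} then gives a maximally rigid metric $Q_0$. Openness was proved in Section~\ref{se:max}, so only density remains.

The Killing fields of a metric $Q$ correspond bijectively to the parallel sections of a connection on $TG\oplus\Lambda^2T^*G$, built from the Levi-Civita connection and the curvature \cite{Kostant}. For left-invariant $Q$, its coefficients in a left-invariant frame are constants that depend rationally on $Q$. So $\dim\Isom(Q)$ is the dimension of the common fixed space of a family of holonomy matrices, each analytic in $Q$. At $Q_0$, finitely many of them already have a common fixed space of dimension $n$. Hence $\dim\Isom(Q)=n$ outside a proper analytic subset of the convex cone of inner products.

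For such $Q$, the group $G$ is the identity component of $\Isom(Q)$, and so is normal in it. Therefore $\Isom(Q)_e$ is the stabilizer of $Q$ in $\Aut(G)$. The group $\Aut(G)$ is closed in $GL(\fg)$, so it acts properly on the cone. The principal orbit theorem \cite[Section~2.8]{DK} implies that a proper action on a connected manifold with one trivial stabilizer has trivial stabilizers on an open dense set. The stabilizer of $Q_0$ is trivial, and density follows.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\subsection{Some remarks on the literature}

Isometry groups of left-invariant metrics have mostly been studied one class of groups at a time.
\begin{itemize}\itemsep=0pt
\item For compact simple groups, the identity component consists of products of left and right translations \cite{OT}.
\item For simply connected nilpotent groups, and more generally unimodular completely solvable ones, the isometries that fix $e$ are automorphisms \cite{Wilson,GW}.
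\item Explicit computations in low dimensions include \cite{CR,AF,CCR}.
\end{itemize}
Individual cases of Theorem~\ref{th:left} can be derived from these sources, and the involutions used for (E1), (E2) and (E4) are familiar. The content of the theorem is that (E1)--(E5) exhaust the obstructions among all connected Lie groups.

Theorem~\ref{th:vert} is in the spirit of Sunada's result that a generic metric has no local isometries \cite{Sunada}. For actions that are not free we have proved only that theorem, and we make no claim about their generic isotropy groups.

\end{document}
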